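# GRAPHICAL INVERSIONS AND DISK POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

**Abstract:** The graphical inversion number of Foata and Zeilberger is shown to have a unimodal distribution on permutations for every forest, however its edges are oriented. The differences of consecutive coefficients are identified, up to explicit factors, with the probabilities of a random process on the forest. The result extends to words when bipartitional relations are hung on the forest. It fails for a cycle of length four and cannot be improved to log-concavity.

**Résumé:** Pour toute forêt, quelle que soit l'orientation de ses arêtes, le nombre d'inversions graphiques a une distribution unimodale sur les permutations. La démonstration, qui repose sur les polynômes de Zernike, donne un sens probabiliste aux différences des coefficients et s'étend à certaines classes de mots.

## 0. Introduction

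Sort the permutations of $n$ letters by their number of inversions, or by their number of descents, and you will see the same picture: the counts climb to the middle and then come down the way they went up. Such a sequence is called *symmetric and unimodal*. For the inversions of words in two letters this is already a celebrated theorem of Sylvester [Sy78] (see also [St89]).

Foata and Zeilberger [FoZe96] gave a definition that covers all those distributions. Let $X$ be a finite alphabet and $U\subset X\times X$ a directed graph, whose elements will be called *arcs*. For a word $w=x_1x_2\ldots x_n$ let
$$\operatorname{inv}_U w=\#\{(i,j): i<j,\ (x_i,x_j)\in U\}.$$
(This is their $\operatorname{inv}'_U$.) They found the graphs for which this statistic is equidistributed with the corresponding major index on every rearrangement class, namely the *bipartitional* relations. In such a relation $X$ is cut into an ordered sequence of blocks, the arcs between different blocks are all those that go from left to right, and each block contains either all its possible arcs or none. The generating function is then a monomial times a $q$-multinomial coefficient, so that it is unimodal by Sylvester's theorem.

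What remains of the picture when there is no product formula? The distribution of $\operatorname{inv}_U$ for a general graph has been studied by Kalai [Ka02], Even-Zohar [Ev17] and Celano, Sieger and Spiro [CSS23], and it need not be unimodal. The cycle
$$U_4=\{(1,2),(2,3),(3,4),(1,4)\},$$
one of the labeled cycles of [ElWa20], gives $1,8,6,8,1$ on permutations. The positive results closest to ours are the following.

1) For natural unit interval graphs the counts are the Betti numbers of Hessenberg varieties, and the hard Lefschetz theorem applies [DMS88, DMPS92, ShWa16]. The only trees in that family are the directed paths.

2) Grady and Poznanović [GrPo19] settled the *rooted* forests, in which all arcs point toward the roots. Their induction uses the fact that at most one arc leaves each letter.

3) The zigzag path gives the alternating Eulerian numbers of Chebikin [Ch08]. Lin, Ma, Wang and Wang [LMWW20] proved their unimodality from a five-term recurrence. See [WaZh26] for their log-concavity.

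An *oriented forest* is a forest in which each edge has been given one direction, with no restriction whatever. Our main result is the following.

**Theorem 1.** *Let $U$ be an oriented forest on $X$ with $e$ arcs, and let $a_k$ be the number of permutations $w$ of $X$ such that $\operatorname{inv}_U w=k$. Then $a_k=a_{e-k}$ and*
$$a_0\le a_1\le\cdots\le a_{\lfloor e/2\rfloor}.$$

Even the case of a path appears to be new. It says that, for **every** subset $S$ of $\{1,\ldots,n-1\}$, the number of permutations whose descent set differs from $S$ in exactly $k$ places is unimodal in $k$. The empty set gives the Eulerian numbers, and the set of even integers gives Chebikin's numbers.

The proof also tells what the differences are. In section 5 we describe a random process that travels from the leaves of a tree to a chosen root and delivers a pair of non-negative integers. Let $D$ be the sum of those two integers, and put $a_{-1}=0$.

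**Theorem 2.** *If $U$ is an oriented tree on $n$ letters, then for $0\le k\le (n-1)/2$*
$$a_k-a_{k-1}=\frac{n!}{n-2k}\ \operatorname{Prob}\{D=n-1-2k\}.$$

We next turn to words.

**Definition.** Take a bipartitional relation on a new alphabet $Y$, and let $Y'$ be the union of its first few blocks, or of its last few blocks. To *hang* that relation on a letter $r$ of a graph is to adjoin it to the graph, together with either all the arcs of $\{r\}\times Y'$ or all the arcs of $Y'\times\{r\}$.

**Theorem 3.** *Let $U$ be obtained by hanging any number of bipartitional relations on letters of an oriented forest. Then the distribution of $\operatorname{inv}_U$ is symmetric and unimodal on every rearrangement class in which each letter of the forest occurs once. The other multiplicities are arbitrary.*

Theorem 3 contains both Theorem 1 and the unimodality of the $q$-multinomial coefficients. Our last theorem shows that two natural improvements are impossible.

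**Theorem 4.** (i) *There is a rooted tree on $15$ letters for which $(a_k)$ is not log-concave.*

(ii) *The number of strict local maxima of the distribution of $\operatorname{inv}_{U_4}$ on a rearrangement class is unbounded.*

Grady and Poznanović had observed log-concavity in all the trees they tested, which had up to $11$ letters.

The idea of the proof is to keep track of the place of one letter. Unimodality then has to be replaced by a stronger property, namely having non-negative coefficients in the *disk polynomials* of Zernike [Ze34]. Those polynomials are classical, and so is the positivity of their products (see [Ko78]). The new point is that attaching an arc, in either direction, also preserves positivity.

Sections 1 and 2 introduce the two ingredients. The rule for an arc is proved in section 3 and the rule for a product in section 4. Theorems 1 and 2 are derived in section 5, Theorem 3 in section 6 and Theorem 4 in section 7.

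## 1. Notations and rooted generating functions

In this section $U$ is a graph on $n$ letters with $e$ arcs, without loops and without pairs of opposite arcs. Reading a permutation backward shows that $a_k=a_{e-k}$.

Give the letters independent *times* $\tau(x)$, uniformly distributed on $[0,1]$. Listing the letters by increasing times produces a uniformly distributed permutation $w$. Define its *weight* by
$$W=\prod_{(x,x')\in U}y^{\operatorname{sgn}(\tau(x')-\tau(x))}=y^{2\operatorname{inv}_U w-e},$$
and let $B_U$ be the expectation of $W$. With the notation
$$C_d=C_d(y)=y^d+y^{d-2}+\cdots+y^{-d}\qquad(d\ge0),$$
we have
$$n!\,B_U=\sum_k a_k\,y^{2k-e}=\sum_{0\le k\le e/2}(a_k-a_{k-1})\,C_{e-2k}.\tag{1.1}$$
The $C_d$'s are linearly independent. Hence *unimodality means that $B_U$ is a non-negative linear combination of the $C_d$'s.*

Now choose a letter $r$, called the *root*, and let $F_{U,r}(u)$ be the expectation of $W$ when $\tau(r)$ is kept equal to $u$. Thus
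$$B_U=\int_0^1F_{U,r}(u)\,du.\tag{1.2}$$
Also define two operators by
$$Kf(u)=y^{-1}\!\int_0^uf(v)\,dv+y\int_u^1f(v)\,dv,\qquad 
\overline Kf(u)=y\int_0^uf(v)\,dv+y^{-1}\!\int_u^1f(v)\,dv.$$

**Lemma 1.1.** (i) *If $U$ is the union of two graphs $U'$ and $U''$ whose alphabets have only the letter $r$ in common, then $F_{U,r}=F_{U',r}\,F_{U'',r}$.*

(ii) *Let $r'$ be a letter of $U'$. If $U$ is obtained from $U'$ by adding a new letter $r$ and the arc $(r,r')$, then $F_{U,r}=KF_{U',r'}$. If the arc $(r',r)$ is added instead, then $F_{U,r}=\overline KF_{U',r'}$.*

*Proof.* In (i) the weights of the two graphs are independent once $\tau(r)$ is fixed. In (ii) condition on $\tau(r')=v$. The arc $(r,r')$ contributes $y$ when $v>u$ and $y^{-1}$ when $v<u$, and the arc $(r',r)$ does the opposite. ∎

## 2. The disk polynomials

Define the polynomials $Z_{a,b}$ in two variables $\alpha,\beta$ by
$$G=\frac1{1-\alpha s-\beta t+st}=\sum_{a,b\ge0}Z_{a,b}\,s^at^b.\tag{2.1}$$
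For instance,
$$Z_{a,0}=\alpha^a,\quad Z_{0,b}=\beta^b,\quad Z_{1,1}=2\alpha\beta-1,\quad Z_{2,1}=3\alpha^2\beta-2\alpha.$$
When $\beta$ is the complex conjugate of $\alpha$, they are Zernike's polynomials on the unit disk. We regard them as functions of $u$ by means of the substitution
$$\alpha=(1-u)\,y+u\,y^{-1},\qquad\beta=u\,y+(1-u)\,y^{-1}.\tag{2.2}$$
Notice that $\alpha=K1$ and $\beta=\overline K1$ are the rooted generating functions of a single arc.

**Definition.** A function of $u$ and $y$ is *disk-positive* if it is a finite linear combination of the $Z_{a,b}$'s whose coefficients are non-negative real numbers.

**Proposition 2.1.** *We have*
$$Z_{a,b}(0)=y^{a-b},\qquad Z_{a,b}(1-u)=Z_{b,a}(u);\tag{2.3}$$
$$\sum_{a+b=d}Z_{a,b}(u)=C_d;\tag{2.4}$$
$$\int_0^1Z_{a,b}(u)\,du=\frac{C_{a+b}}{a+b+1}.\tag{2.5}$$

*Proof.* Let $Q(u)$ be the denominator in (2.1). Then
$$Q(0)=(1-ys)(1-y^{-1}t),\qquad Q(1)=(1-y^{-1}s)(1-yt).$$
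The first formula gives $Z_{a,b}(0)$. Replacing $u$ by $1-u$ exchanges $\alpha$ and $\beta$, which completes (2.3). For (2.4) put $s=t$ and use $\alpha+\beta=y+y^{-1}$.

Finally, let $\kappa=y-y^{-1}$. The derivative of $Q$ with respect to $u$ is the constant $\kappa(s-t)$, so that
$$\kappa\,(s-t)\int_0^1G\,du=\log\frac{Q(1)}{Q(0)}=\sum_{m\ge1}\frac{(y^m-y^{-m})(s^m-t^m)}m.$$
Divide by $\kappa(s-t)$ and take the coefficient of $s^at^b$ to get (2.5). ∎

By (1.1), (1.2) and (2.5), *if $F_{U,r}$ is disk-positive, then $(a_k)$ is unimodal.* By (2.4) and (2.5), a function that does not depend on $u$ is disk-positive if and only if it is a non-negative combination of the $C_d$'s.

## 3. The rule for an arc

**Proposition 3.1.** *Let $d=a+b$. Then*
$$(d+1)\,KZ_{a,b}=\sum_{i=a+1}^{d+1}Z_{i,\,d+1-i}+\sum_{i=0}^{a-1}Z_{i,\,d-1-i}\,;\tag{3.1}$$
$$(d+1)\,\overline KZ_{a,b}=\sum_{i=b+1}^{d+1}Z_{d+1-i,\,i}+\sum_{i=0}^{b-1}Z_{d-1-i,\,i}\,.\tag{3.2}$$
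*In particular, $K$ and $\overline K$ preserve disk-positivity.*

*Proof.* We check that the two sides of (3.1) have the same value at $u=0$ and the same derivative.

At $u=0$ the left-hand side is $y\,C_d$ by (2.5). By (2.3) the second sum on the right yields the powers of $y$ with exponents
$$1-d,\ 3-d,\ \ldots,\ 2a-1-d,$$
and the first sum yields those with exponents
$$2a+1-d,\ 2a+3-d,\ \ldots,\ d+1.$$
Together they make up $y\,C_d$.

The derivative of the left-hand side is $-\kappa\,(d+1)Z_{a,b}$. For the right-hand side write $G^2=\sum H_{i,j}\,s^it^j$, with $H_{i,j}=0$ whenever a subscript is negative. As $\partial G/\partial u=-\kappa(s-t)G^2$, we have
$$\frac{\partial}{\partial u}Z_{i,j}=-\kappa\,(H_{i-1,j}-H_{i,j-1}).$$
Both sums now telescope:
$$\sum_{i=a+1}^{d+1}(H_{i-1,\,d+1-i}-H_{i,\,d-i})=H_{a,b},\qquad
\sum_{i=0}^{a-1}(H_{i-1,\,d-1-i}-H_{i,\,d-2-i})=-H_{a-1,b-1}.$$
It remains to see that $H_{a,b}-H_{a-1,b-1}=(d+1)Z_{a,b}$. This is the coefficient of $s^at^b$ in the identity
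$$(1-st)\,G^2=G+s\frac{\partial G}{\partial s}+t\frac{\partial G}{\partial t},$$
which holds because $(1-\alpha s-\beta t+st)+(\alpha s-st)+(\beta t-st)=1-st$.

The substitution $u\mapsto1-u$ conjugates $K$ into $\overline K$. Hence (3.2) follows from (3.1) and (2.3). ∎

## 4. The rule for a product

The contents of this section are classical (see [Ko78] for more general results). We give the proofs, as the lemma will be used again in section 6.

Let $V_d$ be the $d$-th symmetric power of the natural representation of $SU(2)$. It has an orthonormal basis $e_{a,b}$ $(a+b=d)$, made of multiples of the monomials $e_1^ae_2^b$. Every finite-dimensional unitary representation of $SU(2)$ is an orthogonal sum of copies of the $V_d$'s. A vector is said to be *of type* $\mu$ if each matrix $\operatorname{diag}(z,z^{-1})$ multiplies it by $z^\mu$. Thus $e_{a,b}$ is of type $a-b$.

Let $g\in SU(2)$ have diagonal entries $\alpha$ and $\beta=\bar\alpha$. Then $\langle ge_{a,b},e_{a,b}\rangle$ is the coefficient of $e_1^ae_2^b$ in $(ge_1)^a(ge_2)^b$. By MacMahon's Master Theorem [Mac15] the generating function for those coefficients is the inverse of
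$$\det\bigl(I-\operatorname{diag}(s,t)\,g\bigr)=1-\alpha s-\beta t+st.$$
In other words,
$$\langle ge_{a,b},e_{a,b}\rangle=Z_{a,b}(\alpha,\bar\alpha).\tag{4.1}$$

**Lemma 4.1.** *Let $\xi$ be a unit vector of type $\mu$ in a finite-dimensional unitary representation of $SU(2)$. There are non-negative numbers $p_{a,b}$, of sum $1$, such that for all $g$*
$$\langle g\xi,\xi\rangle=\sum_{a-b=\mu}p_{a,b}\,Z_{a,b}(\alpha,\bar\alpha).$$
*Moreover, $p_{a,b}=0$ unless $V_{a+b}$ occurs in the representation.*

*Proof.* Write $\xi=\sum\xi_j$ along an orthogonal decomposition into irreducible representations. Then $\langle g\xi,\xi\rangle=\sum\langle g\xi_j,\xi_j\rangle$ and $\sum\|\xi_j\|^2=1$. Each non-zero $\xi_j$ is of type $\mu$, so it is a multiple of some $e_{a,b}$ with $a-b=\mu$. By (4.1) it contributes $\|\xi_j\|^2Z_{a,b}$. ∎

**Proposition 4.2.** *For all $a,b,a',b'$ there are non-negative numbers $p_i$, of sum $1$, such that*
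$$Z_{a,b}\,Z_{a',b'}=\sum_{i=0}^{\min(a+a',\,b+b')}p_i\,Z_{a+a'-i,\;b+b'-i}.\tag{4.2}$$
*In particular, a product of disk-positive functions is disk-positive.*

*Proof.* Apply the lemma to $\xi=e_{a,b}\otimes e_{a',b'}$. Only the $V_d$'s with $d\le a+b+a'+b'$ can occur in $V_{a+b}\otimes V_{a'+b'}$. We obtain (4.2) for $\beta=\bar\alpha$ and all $|\alpha|\le1$. It is therefore an identity between polynomials in $\alpha$ and $\beta$, in which the substitution (2.2) can be made. ∎

The $p_i$'s are the squares of the Clebsch–Gordan coefficients. They can also be read off from (4.2), since the term of highest degree in $Z_{a,b}$ is $\binom{a+b}a\alpha^a\beta^b$.

## 5. Proofs of Theorems 1 and 2

The right-hand sides of (3.1) and (3.2) have exactly $d+1$ terms each. Both rules can then be read as random moves on *states*, a state being a pair $(a,b)$ of non-negative integers.

*Crossing an arc.* Suppose that the arc points from a parent to its child, and that the child is in state $(a,b)$. Choose uniformly one of the $a+b+1$ states $(i,j)$ with $i+j=a+b$. The result is
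$$(i+1,j)\ \text{ if } i\ge a,\qquad (i,j-1)\ \text{ if } i<a.$$
If the arc points from the child to the parent, exchange the roles of the two coordinates.

*Merging.* Two states $(a,b)$ and $(a',b')$ merge into $(a+a'-i,\,b+b'-i)$ with the probability $p_i$ given by (4.2).

Now let $U$ be an oriented tree and choose any root $r$. A letter without children is in state $(0,0)$. The state of any other letter is obtained by letting the state of each of its children cross the arc that joins them, and then merging the results one after the other. All the random choices are independent.

Let $(\mathbf a,\mathbf b)$ be the state of the root and $D=\mathbf a+\mathbf b$. We claim that
$$F_{U,r}=\mathrm E\,[Z_{\mathbf a,\mathbf b}].\tag{5.1}$$
For a single letter both sides are equal to $1$. In general, Lemma 1.1 expresses $F_{U,r}$ as the product, over the children $x$ of $r$, of the functions $KF_{U_x,x}$ or $\overline KF_{U_x,x}$, where $U_x$ is the subtree rooted at $x$. By induction and Proposition 3.1, each factor is the expectation of $Z$ at the state that comes from $x$ across its arc. Those states are independent, so that (5.1) follows from Proposition 4.2.

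Integrating (5.1) with the help of (2.5) we get
$$B_U=\sum_{d\ge0}\operatorname{Prob}\{D=d\}\,\frac{C_d}{d+1}.$$
Comparison with (1.1), where $e=n-1$, proves Theorem 2.

If $U$ is a forest, $B_U$ is the product of the corresponding functions for its trees. It is then disk-positive by (2.4) and Proposition 4.2, and it does not depend on $u$. Hence it is a non-negative combination of the $C_d$'s. This proves Theorem 1. ∎

**Example.** Take the zigzag $U=\{(1,2),(3,2),(3,4)\}$, rooted at $3$. The letter $2$ is in state $(0,1)$, which reaches the root as $(1,1)$ or $(2,0)$, each with probability $1/2$. The letter $4$ sends $(1,0)$. As
$$Z_{1,0}Z_{2,0}=Z_{3,0},\qquad Z_{1,0}Z_{1,1}=\tfrac23Z_{2,1}+\tfrac13Z_{1,0},$$
we have $D=3$ with probability $5/6$ and $D=1$ with probability $1/6$. Theorem 2 gives $a_0=5$ and $a_1-a_0=2$, that is, Chebikin's numbers $5,7,7,5$.

Many of the inequalities in Theorem 1 can be equalities.

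**Corollary 5.1.** *If $\Delta$ arcs leave the same letter of an oriented tree with $e$ arcs, then $a_{k-1}=a_k$ for $e-\Delta<k\le e/2$.*

*Proof.* Take that letter as the root. A crossing raises $a+b$ by at most one, and a merging does not raise its total. Hence a branch with $m$ arcs, counting the one that joins it to the root, sends a state with $a+b\le m$. In particular $a-b\ge-m$.

If the joining arc leaves the root, the crossing rule also gives $a\ge1$ or $a+b\le m-2$, so that $a-b\ge2-m$. Since $a-b$ is additive under merging, $D\ge\mathbf a-\mathbf b\ge2\Delta-e$. Now apply Theorem 2. ∎

## 6. Words: the proof of Theorem 3

Let $\sigma_b$ denote the $b$-th elementary symmetric function, taken to be zero for $b<0$, and let
$$\Gamma(m,b)=\sigma_b(y^{m-1},y^{m-3},\ldots,y^{1-m})$$
be the centered Gaussian polynomial. For $m\ge 1$ it is the character of the exterior power $\Lambda^bV_{m-1}$. It is therefore a non-negative combination of the $C_d$'s (this is Sylvester's theorem), and so it is disk-positive.

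Consider the graph $P\times Q$, where $P$ and $Q$ are disjoint, $|P|=b$ and $|P|+|Q|=m\ge1$. A letter in position $p$ has $m+1-2p$ more letters on its right than on its left. Add those numbers over the letters of $P$. The pairs inside $P$ cancel, and what remains is the exponent of the weight. Hence
$$W=\prod_p y^{m+1-2p},\tag{6.1}$$
where $p$ runs over the positions occupied by $P$, and $B_{P\times Q}=\Gamma(m,b)/\binom mb$.

**Proposition 6.1.** *Add to $P\times Q$ a root $r$, together with either all the arcs of $\{r\}\times P$ or all the arcs of $P\times\{r\}$. In both cases the rooted generating function $F$ is disk-positive.*

*Proof.* Exactly $h$ letters precede the root with probability
$$\pi_h=\binom mh u^h(1-u)^{m-h},$$
and this event is independent of the relative order of the $m$ letters.

*First case.* The factor of (6.1) in position $p$ is multiplied by $y^{-1}$ if $p\le h$, and by $y$ otherwise. The $m$ possible factors become $y^{m-2},y^{m-4},\ldots,y^{2-m}$, together with one extra term $y^{m-2h}$. Take $\sigma_b$ of that list and use $\sum_h\pi_h\,y^{m-2h}=\alpha^m$. We obtain
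$$\binom mbF=\Gamma(m-1,b)+\alpha^m\,\Gamma(m-1,b-1),$$
which is disk-positive.

*Second case.* The multipliers $y$ and $y^{-1}$ are exchanged. The possible factors become $y^m,y^{m-2},\ldots,y^{-m}$, with $y^{m-2h}$ left out. Therefore
$$\binom mbF=\sum_S\Bigl(1-\sum_{h\in S}\pi_h\Bigr)\prod_{h\in S}y^{m-2h},\tag{6.2}$$
where $S$ runs over the $b$-element subsets of $\{0,1,\ldots,m\}$.

Suppose that $|y|=1$ and $0\le u\le1$. Let $R\in SU(2)$ be the rotation that sends $e_1$ to $\sqrt{1-u}\,e_1+\sqrt u\,e_2$, and put
$$g=R^{-1}\operatorname{diag}(y,y^{-1})\,R.$$
The diagonal entries of $g$ are the numbers $\alpha,\beta$ of (2.2). The unit vector $\eta=Re_{m,0}$ of $V_m$ has coordinates $\eta_h=\sqrt{\pi_h}$ in the basis $(e_{m-h,h})$.

Let $\Pi$ be the orthogonal projection of $\Lambda^bV_m$ onto $\Lambda^b(\eta^\perp)$. Its diagonal entry indexed by $S$ is the principal minor
$$\det\bigl(\delta_{hh'}-\eta_h\eta_{h'}\bigr)_{h,h'\in S}=1-\sum_{h\in S}\pi_h.$$
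Thus (6.2) is the trace of $\operatorname{diag}(y,y^{-1})\,\Pi$ on $\Lambda^bV_m$. After conjugating by $R$ it becomes
$$\sum_\xi\langle g\xi,\xi\rangle,$$
where $\xi$ runs over the orthonormal basis of $\Lambda^b(e_{m,0}^\perp)$ formed by the exterior products of $b$ of the vectors $e_{m-1,1},\ldots,e_{0,m}$.

Each $\xi$ has a type and does not depend on $u$ or $y$. By Lemma 4.1, (6.2) equals a fixed non-negative combination of the $Z_{a,b}$'s for $|y|=1$ and $0\le u\le1$. Both sides are polynomials in $u$, $y$ and $y^{-1}$, so they are identical. ∎

*Proof of Theorem 3.* Replace each letter by as many distinct copies as it has occurrences. Join two distinct copies by an arc whenever the original letters were so joined. Every word of the class comes from the same number of permutations of the copies, and $\operatorname{inv}_U$ is preserved.

A pair of opposite arcs always contributes exactly one inversion, so all such pairs may be erased. We are left with permutations, and with hung relations that have no arcs inside their blocks.

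Cut the blocks of a hung relation into an initial part $P$ and a final part $Q$. The relative order inside $P$, the relative order inside $Q$, and the pair of *sets* of times taken by $P$ and $Q$ are independent. The expected weight of the relation is then $B_PB_QB_{P\times Q}$, where $B_P$ and $B_Q$ refer to the induced relations. By induction on the number of blocks it is disk-positive. (This is the product formula of [FoZe96].)

Now make the cut so that $Y'$ is $P$ or $Q$. Reversing all the arcs exchanges those two cases and replaces $u$ by $1-u$, which preserves disk-positivity by (2.3). We may therefore assume that $Y'=P$. By the same independence, the rooted generating function of the relation, together with the letter $r$ on which it hangs, is $B_PB_QF$, with $F$ as in Proposition 6.1. It is disk-positive.

Finally, root each tree of the forest. By Lemma 1.1 the rooted generating function at a letter is the product of the functions of the relations hung on it and of the images under $K$ or $\overline K$ of the functions at its children. By induction it is disk-positive, and we conclude as in section 5. ∎

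## 7. Two counterexamples: the proof of Theorem 4

(i) Let the root have two children, each of which has six children, all the arcs pointing away from the root. By (3.1) and (2.4) we have $7K\alpha^6=\alpha^7+C_5$. Squaring and integrating,
$$49\,B_U=\tfrac1{15}\,C_{14}+\tfrac14\,C_7C_5+C_5^2.$$
Hence $a_0:a_1:a_2=4:19:94$, and $19^2=361<376=4\cdot94$.

(ii) Take the class in which the letters $1$ and $3$ occur once, the letter $4$ occurs $i$ times and the letter $2$ occurs $j$ times, with $j\ge i$. Put $N=i+j+1$ and $C_{-1}=0$.

Fix $\tau(1)=u$ and $\tau(3)=v$. Each copy of $4$ then contributes independently an expected weight $L$, and each copy of $2$ an expected weight $M$, where
$$L=y^{-2}\min(u,v)+|u-v|+y^2\bigl(1-\max(u,v)\bigr),$$
$$M=1+\bigl(y^{2\operatorname{sgn}(v-u)}-1\bigr)\,|u-v|.$$
Let $\rho=(1-u)y^2+uy^{-2}$. The sum $L+M=1+\rho$ does not depend on $v$. The derivative $\partial M/\partial v$ equals $\kappa y^{-1}$ for $v<u$ and $\kappa y$ for $v>u$. At $v=0$, $v=u$ and $v=1$ the pair $(L,M)$ equals, respectively,
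$$(y\alpha,\ y^{-1}\alpha),\qquad(\rho,\ 1),\qquad(y^{-1}\alpha,\ y\alpha).$$
When $L+M$ is constant, the derivative of $\sum_{k=0}^i\binom NkL^kM^{N-k}$ with respect to $M$ telescopes to $\frac{N!}{i!\,j!}L^iM^j$. Consequently,
$$\frac{N!}{i!\,j!}\int_0^1L^iM^j\,dv=\sum_{k=0}^i\binom Nk\bigl(\alpha^NC_{N-2-2k}+\rho^k\bigr).$$
The class has $(N+1)!/(i!\,j!)$ words. Integrating over $u$ by (2.5), we get
$$\sum_wy^{2\operatorname{inv}_{U_4}w-2(i+j)}=\sum_{k=0}^i\binom NkC_NC_{N-2-2k}+\sum_{k=0}^i\binom{N+1}{k+1}C_k(y^2).\tag{7.1}$$
For $i=j=1$ this is the sequence $1,8,6,8,1$.

Keep $i$ fixed and let $j$ grow. The coefficients of two consecutive even powers of $y$ in $C_NC_{N-2-2k}$ differ by at most one. All the terms of (7.1), except the last term of the second sum, therefore contribute $O(N^i)$ to each consecutive difference. That last term adds $\binom{N+1}{i+1}$ to the coefficients of $y^{2i},y^{2i-4},\ldots,y^{-2i}$ and nothing to their neighbors. For large $j$ those $i+1$ coefficients are strict local maxima. ∎

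**Remark:** We have not characterized the graphs $U$ for which $\operatorname{inv}_U$ is unimodal on *every* rearrangement class. That would be the exact counterpart of the theorem of Foata and Zeilberger. Do all oriented forests have this property? Our method stops when a repeated letter lies deep inside the tree, because the two sides then communicate through several times instead of one. It would take a family of polynomials in several variables obeying rules like (3.1) and (4.2).
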